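\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\CU}{\mathcal U}
\newcommand{\CM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sign-changing solutions with absorption]{Sign-changing solutions of semilinear elliptic equations with absorption as limits of moderate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive solution of $-\Delta u+|u|^{q-1}u=0$ in a bounded $C^2$ domain is known to be an increasing limit of solutions with measure boundary data. We obtain a counterpart for solutions of arbitrary sign, with no restriction on their growth or oscillation. If $q\ge3$, every solution is a limit of solutions with signed measure data that lie between its own positive and negative envelopes. Hence, for every closed set $F\subset\bd$, the solutions vanishing on $\bd\setminus F$ are exactly the limits of solutions whose data are measures on $F$. This fails in every dimension when $q<2$, and in the plane it holds for all $q\ge2$. For general $q$, and for the equations $-\Delta u+\rho^{-2-\alpha}h(\rho^\alpha u)=0$, we prove such an approximation when the two signs meet on a set of dimension at most $N-\alpha$. This dimension is optimal when $\alpha>2$.

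\medskip
\noindent keywords: \textit{similarity transformation, sign-changing solutions, $\sigma$-moderate solutions, boundary trace, monotonicity formula.}
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain and let $\rho(x)=\dist(x,\bd)$. The subject of this paper is the set $\CU$ of all solutions, of arbitrary sign, of
\begin{equation}\label{eq}
-\Delta u+H(\rho,u)=0\quad\text{in }\Om,\qquad H(\rho,t)=\rho^{-2-\alpha}h(\rho^\alpha t).
\end{equation}
Here $\alpha>0$ and
\begin{equation}\label{h}
\begin{aligned}
&(i)&&h\in C^1(\R)\text{ is odd, and is positive and convex on }(0,\infty),\\
&(ii)&&h(t)=O(t^{1+\eps_0})\text{ as }t\downarrow0,\text{ for some }\eps_0>0,\\
&(iii)&&\textstyle\int_1^\infty\big(\int_0^sh(t)\,dt\big)^{-1/2}ds<\infty .
\end{aligned}
\end{equation}
The positive solutions of \eqref{eq} were classified by Bhakta and Marcus \cite{BM} in the subcritical case $\alpha>N-1$, under some further hypotheses. The main example is
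\begin{equation}\label{power}
-\Delta u+|u|^{q-1}u=0,\qquad q>1,\quad \alpha=\frac2{q-1}.
\end{equation}

\noindent\textit{Notation.} We write $v_\pm=\max(\pm v,0)$. Convergence in $\CU$ means locally uniform convergence in $\Om$. A function $v\in C(\Om)$ \emph{vanishes} on a relatively open subset of $\bd$ if it tends to zero at each point of this subset. The complement in $\bd$ of the largest such subset is the \emph{boundary support} $\spt v$.

\begin{definition}
A solution $u$ is \emph{moderate} if $H(\rho,u)\in L^1(\Om,\rho\,dx)$ and
\[
u+\mathbb G[H(\rho,u)]=\mathbb P[\mu]
\]
for a finite signed measure $\mu$ on $\bd$. Here $\mathbb G$ and $\mathbb P$ are the Green and Poisson operators of $-\Delta$ in $\Om$. We then write $u=u_\mu$ and call $\mu$ \emph{good}. A nonnegative solution is \emph{$\sigma$-moderate} if it is an increasing limit of nonnegative moderate solutions.
\end{definition}

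The central question in the theory of positive solutions, raised by Dynkin and Kuznetsov \cite{DK}, was whether measure data generate all of them. For \eqref{power} it was settled by Marcus and V\'eron \cite{MVsub} for $q<\frac{N+1}{N-1}$, by Mselati \cite{Ms} for $q=2$, by Dynkin \cite{Dy} for $q\le2$, and by Marcus \cite{M} in general.

\begin{theorem}[\cite{MVsub,Ms,Dy,M}]\label{t:known}
For every $q>1$, every nonnegative solution of \eqref{power} is $\sigma$-moderate.
\end{theorem}

This gives the classification of positive solutions by their boundary trace \cite{DK,MVpr}. Much less is known when $u$ changes sign. There is a theory for finite signed measures; see \cite{MV,MVrem} and, for Schr\"odinger operators, \cite{M2}. Isolated singularities were studied by Chen, Matano and V\'eron \cite{CMV} in the interior and by Gmira and V\'eron \cite{GV} on the boundary. We know of no earlier result of the type of Theorem \ref{t:known} in which the two signs may interlace on a general singular set.

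For a closed set $F\subset\bd$ put
\[
\CU_F=\{u\in\CU:\spt u\subset F\},\qquad
\CM_F=\{u_\mu:\mu\text{ is good},\ \supp\mu\subset F\}.
\]
The set $\CU_F$ is compact and $\CM_F$ consists of its moderate elements.

\begin{definition}
The \emph{envelopes} $[u]_\pm$ of $u\in\CU$ are the smallest solutions dominating $u_\pm$ (see Lemma \ref{l:env}). We say that $u$ is \emph{approximable} if there are moderate solutions $w_k$ such that
\begin{equation}\label{approx}
-[u]_-\le w_k\le[u]_+,\qquad w_k\to u .
\end{equation}
\end{definition}

For $u\ge0$ this is equivalent to being $\sigma$-moderate. The bounds in \eqref{approx} are the essential point: the data of $w_k$ may be positive only where $u$ is, and only to the extent that $u$ is, and likewise for the negative sign. In particular an approximable element of $\CU_F$ belongs to $\overline{\CM_F}$.

Our main result for the power nonlinearity is the following.

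\begin{theorem}\label{t:main}
Suppose that $q\ge3$, or that $N=2$ and $q\ge2$. Then every solution of \eqref{power} is approximable. In particular,
\begin{equation}\label{dense}
\CU_F=\overline{\CM_F}
\end{equation}
for every closed set $F\subset\bd$.
\end{theorem}

It follows from Theorem \ref{t:known} and a statement that applies to every $\alpha$.

\begin{theorem}\label{t:general}
Let $u$ be a solution of \eqref{eq} whose envelopes are $\sigma$-moderate. Then $u$ is approximable in each of the following cases.
\begin{itemize}
\item[(a)] There is a finite positive measure $\tau$ on $\bd$ such that
\begin{equation}\label{T}
\tau(B_{2r}(y))\ge r^{N-\alpha}
\end{equation}
whenever $y\in\bd$, $0<r<1$ and $B_r(y)$ meets both $\spt u_+$ and $\spt u_-$.
\item[(b)] $N=2$ and $\alpha\le2$.
\end{itemize}
\end{theorem}

\noindent\textit{Remark.} If $\alpha\le1$, condition (a) always holds, with $\tau$ a multiple of surface measure. For any $\alpha$, it holds if one of the two sets $\spt u_\pm$ lies in a compact $C^1$ submanifold of $\bd$ of dimension at most $N-\alpha$. It also holds if one of them has upper box dimension less than $N-\alpha$. In that case place a mass $C2^{-j(N-\alpha)}$ at each point of a $2^{-j}$-net of the set, for every $j\ge0$.

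The next theorem shows that the dimension $N-\alpha$ cannot be increased when $\alpha>2$.

\begin{theorem}\label{t:sharp}
Let $\Om$ be the unit ball and let $F\subset\bd\cap\{x_1=0\}$ be a nonempty closed set of Hausdorff dimension larger than $N-\alpha$. Then $\CU_F\ne\overline{\CM_F}$.
\end{theorem}

Thus, for \eqref{power} in a ball and a great sphere $F$ of dimension $k\le N-2$, equality \eqref{dense} holds if and only if $q\ge\frac{N-k+2}{N-k}$. For $k=0$ this is the exponent $\frac{N+2}N$ of \cite{GV}. Taking $k=N-2$, we see that Theorem \ref{t:main} is false for $q<2$ in every dimension, so it is optimal in the plane. We do not know whether \eqref{dense} holds for all $F$ when $N\ge3$ and $2\le q<3$.

Theorem \ref{t:main} cannot be obtained by treating the two signs separately, because the envelopes do not distinguish between typical solutions. Let $U_F$ be the largest element of $\CU_F$.

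\begin{theorem}\label{t:generic}
Let $q\ge3$ and let $F\subset\bd$ be closed. The solutions of \eqref{power} with $[u]_+=[u]_-=U_F$ form a dense $G_\delta$ subset of $\CU_F$.
\end{theorem}

To prove Theorem \ref{t:general} we regard the boundary measure as a control, and choose it according to the sign of an adjoint state. This use of a linearization and a fixed point comes from the work of Fabre, Puel and Zuazua \cite{FPZ} on approximate controllability with globally Lipschitz nonlinearities. Here the potential is of order $\rho^{-2}$, the target $u$ need not have a trace, and the zero set of the adjoint state on $\bd$ may be very irregular. We show that this set is negligible by applying the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF} in $\R^{N+2}$. The linear model for \eqref{dense} is spectral synthesis in Sobolev spaces \cite{He}.

Section 2 collects preliminary facts. Section 3 contains the estimates near the zeros of the adjoint state. In Section 4 we study the boundary flux at points where only one sign is present. These are combined in Section 5 to prove a rigidity property. Theorems \ref{t:main}, \ref{t:general} and \ref{t:generic} are proved in Section 6, and Theorem \ref{t:sharp} in Section 7.

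\section{\bf Definitions and preliminary results}

For $y\in\bd$, with outer unit normal $\mathbf n_y$, put
\[
D_r(y)=\Om\cap B_r(y),\qquad \Sigma_r(y)=\bd\cap B_r(y),\qquad A_r(y)=y-r\mathbf n_y .
\]
The radius $r$ is always small, uniformly in $y$, so that in particular $D_r(y)$ and $\Sigma_r(y)$ are connected.

By the Keller--Osserman estimate \cite[Lemma 3.1]{BM},
\begin{equation}\label{KO}
|u|\le C\rho^{-\alpha},\qquad\text{and hence}\qquad|\nabla u|\le C\rho^{-\alpha-1},\qquad u\in\CU .
\end{equation}
The first bound is proved by comparison in interior balls, so it also holds for nonnegative continuous subsolutions. It follows from \eqref{KO} that $\CU$ is compact.

We use the following standard properties of good measures (see \cite{MV}):
\begin{equation}\label{good}
\begin{gathered}
\|u_\mu-u_\nu\|_{L^1(\Om)}\le C\|\mu-\nu\|,\\
0\le u_\mu-u_\nu\le\mathbb P[\mu-\nu]\quad\text{if }\nu\le\mu .
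\end{gathered}
\end{equation}
Moreover, a measure lying between two good measures $\nu\le\mu$ is good. To see this, solve the problem with $H(\rho,\cdot)$ truncated outside $[u_\nu,u_\mu]$ and apply the comparison principle.

The next estimate is of a type that goes back to Domar \cite{Do}.

\begin{lemma}\label{l:domar}
Let $\gamma\ge0$ and $\lambda>1$. Suppose that $v$ is continuous and subharmonic in $D_{\lambda r}(y)$, vanishes on $\Sigma_{\lambda r}(y)$, and satisfies $0\le v\le M\rho^{-\gamma}$. Then
\[
v\le C(\Om,\gamma,\lambda)\,M\,r^{-\gamma-1}\rho\quad\text{in }D_r(y).
\]
\end{lemma}

\begin{proof}
Extended by zero, $v$ is subharmonic in $B_{\lambda r}(y)$. Choose $p>0$ with $p\gamma<1$. The local maximum principle gives
\[
v\le C\Big(r^{-N}\int_{B_{\lambda r}(y)}v^p\Big)^{1/p}\le CMr^{-\gamma}\quad\text{in }B_{(1+\lambda)r/2}(y).
\]
The barrier provided by the exterior ball condition completes the proof.
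\end{proof}

The lemma, applied to $|u|$, shows that $\CU_F$ is closed.

\begin{lemma}\label{l:env}
The envelopes of $u\in\CU$ exist and satisfy
\[
\spt\,[u]_\pm=\spt u_\pm,\quad\spt([u]_+-u)\subset\spt u_-,\quad\spt([u]_-+u)\subset\spt u_+ .
\]
For each $x\in\Om$, the maps $u\mapsto[u]_\pm(x)$ are lower semicontinuous.
\end{lemma}

\begin{proof}
Let $\{\Om_n\}$ be a smooth exhaustion of $\Om$. Let $v_n$ solve \eqref{eq} in $\Om_n$ and equal $u_+$ in $\Om\setminus\Om_n$. These functions are subsolutions in $\Om$ and satisfy the first bound in \eqref{KO}. They increase to the smallest solution above $u_+$. Each $v_n(x)$ is continuous in $u$, which gives the last assertion.

The function $v_n-u$ is subharmonic in $\Om_n$, dominates the subharmonic function $u_-$, and equals it outside $\Om_n$. So it is subharmonic in $\Om$. Apply Lemma \ref{l:domar} to $v_n$ near $\bd\setminus\spt u_+$ and to $v_n-u$ near $\bd\setminus\spt u_-$, and let $n\to\infty$. Finally, $[u]_-=[-u]_+$.
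\end{proof}

In the rest of this section and in Sections 3 and 4,
\begin{equation}\label{V}
L=-\Delta+V,\qquad V\in C(\Om),\quad 0\le V\le a\rho^{-2},
\end{equation}
and $G_V$ denotes the Green operator, or Green kernel, of $L$ in $\Om$. We need the following results of Ancona \cite{An}; see also \cite[Proposition 6.4]{BM} and \cite{AM}.

\begin{proposition}\label{p:BHP}
{\rm(i)} Let $\zeta_1,\zeta_2$ be positive and $L$-harmonic in $D_{2r}(y)$, and vanish on $\Sigma_{2r}(y)$. Then, with $A=A_r(y)$,
\[
\frac{\zeta_1}{\zeta_1(A)}\le C(\Om,a)\,\frac{\zeta_2}{\zeta_2(A)}\quad\text{in }D_r(y).
\]

{\rm(ii)} Fix $x_0\in\Om$. As $x'\to y\in\bd$, the quotient $G_V(\cdot,x')/G_V(x_0,x')$ converges locally uniformly to a positive $L$-harmonic function $K_y$ that vanishes on $\bd\setminus\{y\}$.
\end{proposition}

We note three consequences. Let $\zeta$ be as in part (i).

First, Harnack chains give $m\ge1$ such that $\zeta/\zeta(A)$ lies between $c(\rho/r)^m$ and $C(r/\rho)^m$ in $D_{3r/2}(y)$. By Lemma \ref{l:domar} and interior estimates,
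\begin{equation}\label{zeta}
c\Big(\frac\rho r\Big)^m\le\frac\zeta{\zeta(A)}\le C\,\frac\rho r,\qquad|\nabla\zeta|\le C\,\frac\zeta\rho\qquad\text{in }D_r(y).
\end{equation}

Second, let $v\ge0$ be $L$-subharmonic in $D_{2r}(y)$, continuous in the closure, and zero on $\Sigma_{2r}(y)$. Compare $v$ with the $L$-harmonic function having the same boundary values. (The latter is the decreasing limit of the solutions with potentials $\min(V,n)$.) This gives
\begin{equation}\label{sub}
v\le C\Big(\sup_{D_{2r}(y)}v\Big)\frac\zeta{\zeta(A)}\quad\text{in }D_r(y).
\end{equation}

Third, let $\phi$ be $L$-harmonic in $D_{2r}(y)$ and suppose that $f=\phi/\zeta$ is bounded. Apply part (i) to $(\sup f-f)\zeta$ and $(f-\inf f)\zeta$ on successive dyadic balls. We obtain $\vartheta=\vartheta(\Om,a)>0$ such that
\begin{equation}\label{osc}
\operatorname*{osc}_{D_s(y)}f\le C(s/r)^\vartheta\sup_{D_{2r}(y)}|f|,\qquad 0<s<r .
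\end{equation}

\section{\bf Two-phase estimates at the boundary}

Fix $\chi\in C_c^\infty(\Om)$ with $\chi\ge0$ and $\chi\not\equiv0$. Fix a small $\beta>0$ such that $\chi=0$ in the collar $\{\rho<\beta\}$. Let $\psi$ be continuous with $|\psi|\le C\chi$, and put
\begin{equation}\label{adj}
\phi=G_V[\psi],\qquad\zeta=G_V[\chi],\qquad f=\phi/\zeta .
\end{equation}
Then $|\phi|\le C\zeta\le C\rho$, and both $\phi$ and $\zeta$ are $L$-harmonic in the collar. By \eqref{osc}, $f$ extends continuously to $\overline\Om$. Put
\[
a_\pm(y,r)=\sup_{D_r(y)}\phi_\pm .
\]

\begin{definition}
Let $0<\kappa<1$. A radius $r$ is \emph{$\kappa$-critical} at $y\in\bd$ if
\[
\min_\pm a_\pm(y,r)\ge\kappa r^2\quad\text{and}\quad
\int_{D_r(y)\setminus B_{\kappa r}(y)}V\phi^2\,dx\ge\kappa r^{N+2}.
\]
\end{definition}

\begin{lemma}\label{l:ACF}
The following hold with constants independent of $y\in\bd$.

{\rm(i)} $a_+(y,r)\,a_-(y,r)\le Cr^4$.

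{\rm(ii)} At most $C(\kappa)$ of the radii $2^{-j}$, $j\ge0$, are $\kappa$-critical at $y$.
\end{lemma}

\begin{proof}
Take an exterior ball of fixed small radius tangent to $\bd$ at $y$. Apply the Kelvin transform that fixes $y$ and has its pole at the antipodal point of this ball. It maps $\Om$ into a half-space. Near $y$ it changes distances, $\phi$ and $V$ by factors close to $1$. Thus a small $\kappa$-critical radius $r$ gives a $c\kappa$-critical radius $2r$ for the transformed function.

We may therefore assume that $y=0$ and $\Om\subset\{x_N>0\}$, and that $\phi_\pm$, extended by zero, are continuous and subharmonic in a fixed ball $B_R(0)$. We write $a_\pm(r)$ for $a_\pm(0,r)$. It suffices to consider $r\le R/64$ in (i) and (ii).

For $t>0$ and $X=(x',\xi)\in\R^{N-1}\times\R^3$ put $x=(x',|\xi|)$ and
\[
U_\pm(X)=\frac{(\phi_\pm(x)-t)_+}{|\xi|},\qquad
g_\pm(X)=\frac{V(x)\,\phi_\pm(x)\,(\phi_\pm(x)-t)_+}{|\xi|^2}.
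\]
The functions $U_\pm$ are Lipschitz, vanish near $\{\xi=0\}$ and have disjoint supports. Since $\Delta_X(v/|\xi|)=(\Delta_xv)/|\xi|$, they are subharmonic and
\[
\tfrac12\Delta U_\pm^2=|\nabla U_\pm|^2+g_\pm .
\]
Let $\mathbf B_r$ be the ball of radius $r$ about $0$ in $\R^{N+2}$. By Green's formula,
\begin{equation}\label{I}
\begin{aligned}
I_\pm(r)&:=\int_{\mathbf B_r}\frac{|\nabla U_\pm|^2+g_\pm}{|X|^N}\,dX\\
&=r^{-N}\int_{\partial\mathbf B_r}\Big(U_\pm\partial_rU_\pm+\frac N{2r}U_\pm^2\Big)dS .
\end{aligned}
\end{equation}
Up to a constant factor, the last expression is $rM'+NM$, where $M(r)$ is the spherical mean of $U_\pm^2$. Both $M$ and $I_\pm$ are nondecreasing. Therefore
\[
c\sup_{\mathbf B_{r/2}}U_\pm^2\le I_\pm(r)\le C\sup_{\mathbf B_{2r}}U_\pm^2 .
\]
The maximum principle in a half-ball gives $\phi_\pm\le Ca_\pm(4r)\,x_N/r$ in the upper half of $B_{2r}(0)$. Hence, for $r\le R/4$,
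\begin{equation}\label{Ia}
c\,r^{-2}\big(a_\pm(r/2)-t\big)_+^2\le I_\pm(r)\le Cr^{-2}a_\pm(4r)^2 .
\end{equation}

We now follow \cite{ACF}, keeping the terms $g_\pm$. Put $J(r)=r^{-4}I_+(r)I_-(r)$. If $J(r)>0$, the sets $\{\omega\in S^{N+1}:U_\pm(r\omega)>0\}$ are nonempty, open and disjoint. Write their first Dirichlet eigenvalues as $\gamma_\pm(\gamma_\pm+N)$, with $\gamma_\pm>0$. The Friedland--Hayman inequality \cite{FH} states that $\gamma_++\gamma_-\ge2$. For a.e. such $r$,
\begin{align*}
\int_{\partial\mathbf B_r}|\nabla U_\pm|^2
&\ge\int_{\partial\mathbf B_r}\Big((\partial_rU_\pm)^2+\frac{\gamma_\pm(\gamma_\pm+N)}{r^2}U_\pm^2\Big)\\
&\ge\frac{2\gamma_\pm}r\int_{\partial\mathbf B_r}\Big(U_\pm\partial_rU_\pm+\frac N{2r}U_\pm^2\Big).
\end{align*}
Together with \eqref{I} this yields
\begin{equation}\label{J}
\frac{J'(r)}{J(r)}\ge\sum_\pm\frac{r^{-N}}{I_\pm(r)}\int_{\partial\mathbf B_r}g_\pm\,dS\ge0 .
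\end{equation}
So $J$ is nondecreasing, and $J\le J(R/4)\le C$ uniformly in $t$. Letting $t\to0$ in \eqref{Ia} we obtain (i).

For (ii), consider finitely many $\kappa$-critical dyadic radii $r$. By (i), $a_\pm(8r)\le Cr^2/\kappa$, so $I_\pm(2r)\le C_\kappa r^2$. As $t\downarrow0$,
\[
\int_{\mathbf B_r\setminus\mathbf B_{\kappa r}}\frac{g_++g_-}{|X|^N}\,dX\ \uparrow\
4\pi\int_{D_r(0)\setminus B_{\kappa r}(0)}\frac{V\phi^2}{|x|^N}\,dx\ge4\pi\kappa r^2 .
\]
Choose $t$ so small that, for each of our radii, the left side is at least $\kappa r^2$ and $t\le\kappa r^2/2$. Then \eqref{Ia} gives $J(2r)\ge c_\kappa$, and \eqref{J} gives $J(\kappa r)\le e^{-c_\kappa}J(2r)$. Hence
\[
J(2r)-J(\kappa r)\ge c'_\kappa>0 .
\]
The overlap of the intervals $[\kappa r,2r]$ is bounded in terms of $\kappa$, and $J$ is monotone and bounded. This proves (ii).
\end{proof}

\begin{lemma}\label{l:nodal}
If $f$ has a zero on $\Sigma_r(y)$, then
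\[
\zeta(A_r(y))\sup_{D_r(y)}|f|\le C\min_\pm a_\pm(y,2r)\le Cr^2 .
\]
\end{lemma}

\begin{proof}
In $D_{2r}(y)$ write $\phi=\zeta^+-\zeta^-$, where $\zeta^\pm$ is $L$-harmonic with boundary values $\phi_\pm$. Then $0\le\zeta^\pm\le a_\pm(y,2r)$. By Proposition \ref{p:BHP}(i), $\zeta^\pm/\zeta$ is comparable in $D_r(y)$ to its value at $A=A_r(y)$. The difference of these two quotients tends to zero at a point of $\Sigma_r(y)$. So $\zeta^+(A)$ and $\zeta^-(A)$ are comparable, which gives the first inequality. The second follows from Lemma \ref{l:ACF}(i).
\end{proof}

In the plane the zeros of $f$ on the boundary can be counted.

\begin{lemma}\label{l:plane}
Let $N=2$, let $\Sigma$ be a component of $\bd$, and let $\mathcal C$ be the adjacent component of the collar. If $\phi\not\equiv0$ in $\mathcal C$, then $f$ has finitely many zeros on $\Sigma$.
\end{lemma}

\begin{proof}
By the theorem of Hartman and Wintner \cite{HW}, the common zeros of $\phi$ and $\nabla\phi$ are isolated in $\mathcal C$. The other zeros of $\phi$ form a one-dimensional $C^1$ manifold. Apply Sard's theorem to the restriction of $\rho$ to this manifold. We find a level curve $\Sigma'\subset\mathcal C$ of $\rho$ along which $\phi$ has only simple zeros. Let $n$ be their number.

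Suppose that $f$ vanishes at points $y_1,\dots,y_k\in\Sigma$, listed in cyclic order, with $k>n$ even. The functions $K_{y_i}$ have boundary supports $\{y_i\}$, so they are linearly independent. By unique continuation they remain so on $\{\chi>0\}$. For $\psi'\in C_c^\infty(\{\chi>0\})$, Proposition \ref{p:BHP}(ii) gives
\[
\frac{G_V[\psi']}{\zeta}(y_i)=\frac{\int K_{y_i}\psi'\,dx}{\int K_{y_i}\chi\,dx}.
\]
We can therefore choose $\psi'$ so that this value is $(-1)^i$ for every $i$. For small $t>0$, the function $\tilde\phi=\phi+tG_V[\psi']$ has exactly $n$ zeros on $\Sigma'$ and has sign $(-1)^i$ near $y_i$.

By the maximum principle in the annulus between $\Sigma$ and $\Sigma'$, each $y_i$ is joined to $\Sigma'$ by an arc on which $(-1)^i\tilde\phi>0$, except at $y_i$. Arcs of opposite parity are disjoint. If two arcs of the same parity met, they would separate some $y_l$ of the other parity from $\Sigma'$, which is impossible. Thus the $k$ arcs are disjoint, and their endpoints lie on $\Sigma'$ in the same cyclic order. So $\tilde\phi$ has at least $k>n$ zeros on $\Sigma'$, a contradiction.
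\end{proof}

\section{\bf The boundary flux}

Let $z$ be $L$-harmonic in $\Om$, with $|z|\le C\rho^{-\alpha}$. For a function $\varphi$ and $\eta\in C_c^\infty(\R^N)$ put
\begin{equation}\label{flux}
\Lambda(\varphi,\eta)=-\int_\Om z\,(2\nabla\varphi\cdot\nabla\eta+\varphi\Delta\eta)\,dx,
\end{equation}
provided that the integral converges absolutely. If $L\varphi=0$ near $\supp\eta$, then $\Lambda(\varphi,\eta)=\int zL(\varphi\eta)\,dx$. This is zero when $\supp\eta\subset\Om$. For smooth data it equals $-\int_{\bd}z\eta\,\partial_{\mathbf n}\varphi\,dS$. The next lemma shows that it makes sense wherever $z$ is singular with one sign only.

\begin{lemma}\label{l:flux}
Suppose that $z_-$ vanishes on $\Sigma_{8r}(y)$. Let $\varphi$ be positive and $L$-harmonic in $D_{8r}(y)$, and vanish on $\Sigma_{8r}(y)$. Then
\begin{equation}\label{int}
\int_{D_r(y)}|z|\,\varphi\,\rho^{-3/2}\,dx\le Cr^{N-\alpha-3/2}\varphi(A_r(y)),
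\end{equation}
with $C$ independent of $y$, $r$ and $\varphi$. Moreover $\Lambda(\varphi,\eta)\ge0$ for every nonnegative $\eta\in C_c^\infty(B_r(y))$.
\end{lemma}

\begin{proof}
The similarity transformation $z\mapsto r^\alpha z(y+r\,\cdot)$ preserves the bounds on $z$ and $V$, and the constant in Hardy's inequality. So we may assume that $r=1$ and $\varphi(A_1(y))=1$.

The function $z_-$ is $L$-subharmonic, hence subharmonic. By Lemma \ref{l:domar}, $z_-\le C$ in $D_4(y)$. By \eqref{sub}, $z_-\le C_1\varphi$ in $D_2(y)$. In view of \eqref{zeta}, the function $s=z/\varphi+C_1+1$ satisfies
\[
\dv(\varphi^2\nabla s)=0,\quad 1\le s\le C\rho^{-m-\alpha},\quad\varphi^2s\le C\rho^{-\alpha}\quad\text{in }D_2(y).
\]
Put $\theta=1/(2m+2\alpha)$, $s_n=\min(s,n)$ and $E=\varphi^2s_n^{1-\theta}$. For a Lipschitz function $\omega$ with compact support in $D_2(y)$,
\begin{equation}\label{cacc}
\begin{aligned}
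c\int\frac{\omega^2E}{\rho^2}&\le\int|\nabla(\omega\sqrt E)|^2\\
&\le\int\varphi^2\big|\nabla\big(\omega s_n^{(1-\theta)/2}\big)\big|^2\le C\int E\,|\nabla\omega|^2 .
\end{aligned}
\end{equation}
The first inequality is Hardy's. The second follows from $V\ge0$ and the identity $\int(|\nabla(\varphi v)|^2+V\varphi^2v^2)=\int\varphi^2|\nabla v|^2$. The third is obtained by testing $\dv(\varphi^2\nabla s_n)\le0$ with $\omega^2s_n^{-\theta}$.

Let $\sigma_t=\sigma(\rho/t)$, where $\sigma$ is smooth and nondecreasing, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. Let $\xi\in C_c^\infty(B_2(y))$ satisfy $0\le\xi\le1$ and $\xi=1$ on $B_1(y)$. Fix an integer $j$ with $2j-2\ge\alpha$, and take $\omega=\xi^j\sigma_t$. Since $E\le Cn\rho^2$, we may let $t\to0$. Thus the extreme terms of \eqref{cacc} are finite for $\omega=\xi^j$ and satisfy the same inequality. For every $\lambda>0$,
\[
|\nabla\xi^j|^2\le C\xi^{2j-2}\le\lambda\,\xi^{2j}\rho^{-2}+C_\lambda\rho^{2j-2}.
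\]
For small $\lambda$ the first term is absorbed in the left side of \eqref{cacc}. Also $E\rho^{2j-2}\le C$, uniformly in $n$. Letting $n\to\infty$ we obtain
\[
\int_{D_1(y)}\varphi^2s^{1-\theta}\rho^{-2}\,dx\le C .
\]
As $|z|\varphi\le C\varphi^2s$ and $s^\theta\le C\rho^{-1/2}$, this proves \eqref{int}.

Next, $v_n=\min(z/\varphi,n)$ is bounded in $D_2(y)$ and $\dv(\varphi^2\nabla v_n)\le0$. Therefore
\[
-\int v_n\dv\big(\varphi^2\nabla(\eta\sigma_t)\big)\,dx\ge0 .
\]
By \eqref{zeta}, $\varphi\le C\rho$ and $|\nabla\varphi|\le C$. So the terms containing derivatives of $\sigma_t$ are uniformly bounded and supported in $\{\rho\le2t\}$. Letting $t\to0$ gives $-\int v_n\dv(\varphi^2\nabla\eta)\ge0$. The integrand is dominated by $C|z|\varphi/\rho$, which is integrable by \eqref{int}. As $n\to\infty$, the left side tends to $\Lambda(\varphi,\eta)$.
\end{proof}

\section{\bf A rigidity property}

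Fix $u\in\CU$. For $w\in\CU$ put
\[
V_w=\rho^{-2}\int_0^1h'\big(\rho^\alpha(u+t(w-u))\big)\,dt .
\]
Then $\Delta(w-u)=V_w(w-u)$. By \eqref{KO}, $V_w$ satisfies \eqref{V} with $a$ independent of $w$. Since $h'$ is even and nondecreasing on $[0,\infty)$, its mean over an interval of given length is smallest when the interval is centered at $0$. Hence
\begin{equation}\label{Vlow}
V_w\ge\rho^{-2}\,\frac{h(s)}s\qquad\text{wherever }\rho^\alpha|w-u|\ge2s>0 .
\end{equation}
Let $\phi_w,\zeta_w,f_w$ be the functions \eqref{adj} corresponding to
\[
V=V_w,\qquad\psi=\chi\,(u-w).
\]

\begin{lemma}\label{l:cont}
The map $w\mapsto f_w$ is continuous from $\CU$ to $C(\overline\Om)$.
\end{lemma}

\begin{proof}
If $w_n\to w$, then $V_{w_n}\to V_w$ locally uniformly. The bound $|\phi_{w_n}|\le C\zeta_{w_n}\le C\rho$ is uniform in $n$. Interior estimates and the maximum principle now give $\phi_{w_n}\to\phi_w$ and $\zeta_{w_n}\to\zeta_w$. So $f_{w_n}\to f_w$ locally uniformly in $\Om$. By \eqref{osc} the convergence is uniform on $\overline\Om$.
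\end{proof}

\begin{proposition}\label{p:rigid}
Assume condition {\rm(a)} or {\rm(b)} of Theorem \ref{t:general}. Let $w\in\CU$ and suppose that $z=w-u$ satisfies
\begin{equation}\label{signs}
\spt z_-\subset\spt u_+\cap\{f_w\le0\},\qquad\spt z_+\subset\spt u_-\cap\{f_w\ge0\}.
\end{equation}
Then $w=u$.
\end{proposition}

\begin{proof}
We drop the subscript $w$. Let $\delta=2^{-j}$ be small and let $\{y_i\}$ be a maximal $\delta$-separated subset of $\bd$. Choose nonnegative $\eta_i\in C_c^\infty(B_{2\delta}(y_i))$ such that
\[
\eta:=\sum_i\eta_i=1\quad\text{in }\{\rho<\delta/2\},\qquad\delta|\nabla\eta_i|+\delta^2|D^2\eta_i|\le C .
\]
The function $\phi(1-\eta)$ has compact support in $\Om$, and $\eta=0$ on $\supp\chi$. So $\int zL(\phi(1-\eta))\,dx=0$, that is,
\begin{equation}\label{identity}
-\int_\Om\chi z^2\,dx=\Lambda(\phi,\eta).
\end{equation}
Call the index $i$ \emph{mixed} if $B_{16\delta}(y_i)$ meets both $\spt z_+$ and $\spt z_-$, and \emph{pure} otherwise.

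\medskip
\noindent\textbf{Assertion 1.} \textit{If $i$ is pure, then $\Lambda(\phi,\eta_i)\ge0$.}
\medskip

Since $|\phi|\le C\zeta$, interior estimates give $|\nabla\phi|\le C\zeta/\rho$ near $\bd$. So the integral converges by \eqref{int}, applied to $z$ or $-z$. Replacing $(z,\phi)$ by $(-z,-\phi)$ if necessary, assume that $z_-$ vanishes on $\Sigma_{16\delta}(y_i)$. Let $t>0$ and $y\in\bd\cap\supp\eta_i$.

If $f(y)\ge0$, then $\phi+t\zeta>0$ near $y$. By Lemma \ref{l:flux}, $\Lambda(\phi+t\zeta,\eta')\ge0$ for every $\eta'\ge0$ supported near $y$.

If $f(y)<0$, then $z_+$ also vanishes near $y$, by \eqref{signs}. Lemma \ref{l:flux}, applied to $z$ and $-z$, shows that $\Lambda(\varphi,\eta')=0$ for every $\eta'\ge0$ supported near $y$ and every positive $\varphi$ as in that lemma. The function $\phi+t\zeta$ is a difference of two such functions, so $\Lambda(\phi+t\zeta,\eta')=0$.

Test functions supported inside the collar contribute nothing. A partition of unity therefore gives $\Lambda(\phi+t\zeta,\eta_i)\ge0$. Let $t\to0$.

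\medskip
Now fix $0<\eps<1/2$. Call a mixed index $i$ \emph{active} if there is $x\in D_{2\delta}(y_i)$ with
\begin{equation}\label{active}
\rho(x)\ge\eps\delta,\qquad|z(x)|\big(|\phi(x)|+\delta|\nabla\phi(x)|\big)\ge\eps\delta^{2-\alpha}.
\end{equation}
Let $n_j$ be the number of active indices. Let $m_j$ be the number of mixed indices for which $\phi\not\equiv0$ in $D_{2\delta}(y_i)$.

\medskip
\noindent\textbf{Assertion 2.} \textit{With constants independent of $j$, and $C$ independent of $\eps$,}
\begin{equation}\label{error}
\int_\Om\chi z^2\,dx\le\big(C\eps^{1/2}m_j+C_\eps n_j\big)\,\delta^{N-\alpha}.
\end{equation}

Let $\eta^*$ be the sum of $\eta_i$ over the mixed indices. In $\{\rho<\delta/2\}$ we have $\eta^*=1$ outside the supports of the $\eta_l$ with $l$ pure. Hence the derivatives of $\eta^*$ vanish in $\Om$ outside the sets
\[
W_i=D_{2\delta}(y_i)\cap\Big(\{\rho\ge\delta/2\}\cup\bigcup_{l\text{ pure}}B_{2\delta}(y_l)\Big),\qquad i\text{ mixed}.
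\]
By \eqref{identity} and Assertion 1,
\begin{equation}\label{sum}
\int_\Om\chi z^2\le-\Lambda(\phi,\eta^*)\le C\sum_{i\text{ mixed}}\delta^{-2}\int_{W_i}|z|\big(|\phi|+\delta|\nabla\phi|\big).
\end{equation}

Let $i$ be mixed. By \eqref{signs}, $f$ has a zero on the connected set $\Sigma_{16\delta}(y_i)$. Put $b_i=\min_\pm a_\pm(y_i,64\delta)$ and $A=A_{32\delta}(y_i)$. Lemma \ref{l:nodal}, interior estimates and \eqref{zeta} give
\begin{equation}\label{phi}
|\phi|+\delta|\nabla\phi|\le Cb_i\,\frac{\delta\,\zeta}{\rho\,\zeta(A)}\le Cb_i\le C\delta^2\qquad\text{in }D_{2\delta}(y_i).
\end{equation}
The set $W_i\cap\{\rho<\eps\delta\}$ is covered by a bounded number of balls $B_{2\delta}(y_l)$ with $l$ pure and $|y_l-y_i|<4\delta$. For these, $\zeta(A_{2\delta}(y_l))\le C\zeta(A)$ by Harnack's inequality. By \eqref{phi} and \eqref{int}, the contribution of this set to \eqref{sum} is at most
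\[
C\delta\,(\eps\delta)^{1/2}\,\delta^{N-\alpha-3/2}=C\eps^{1/2}\delta^{N-\alpha}.
\]
The rest of $W_i$ contributes at most $C\eps\delta^{N-\alpha}$ if $i$ is not active. In any case it contributes at most $C\eps^{-\alpha}\delta^{N-\alpha}$, by \eqref{KO} and \eqref{phi}. This proves \eqref{error}.

\medskip
\noindent\textbf{Assertion 3.} \textit{There is $\kappa>0$, depending on $\eps$ but not on $j$, such that for every active $i$ the radius $128\delta$ is $\kappa$-critical at every point of $\Sigma_{32\delta}(y_i)$.}
\medskip

Here $c$ denotes positive constants that may depend on $\eps$. Let $x$ be as in \eqref{active}. By \eqref{KO} and \eqref{phi},
\[
|z(x)|\ge c\delta^{-\alpha},\qquad|\phi(x)|+\delta|\nabla\phi(x)|\ge c\delta^2,\qquad b_i\ge c\delta^2 .
\]
By the gradient bound in \eqref{KO}, $|z|\ge c\delta^{-\alpha}$ in a ball $B=B_{c\delta}(x)$ of radius at most $\eps\delta/2$. By \eqref{Vlow}, $V\ge c\delta^{-2}$ in $B$. Interior estimates for $L\phi=0$ give $\int_B\phi^2\ge c\delta^{N+4}$. Thus
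\[
\int_BV\phi^2\,dx\ge c\delta^{N+2}.
\]
If $y\in\Sigma_{32\delta}(y_i)$, then $B\subset D_{128\delta}(y)\setminus B_{\eps\delta/2}(y)$ and $a_\pm(y,128\delta)\ge b_i$. The assertion follows.

\medskip
It remains to count the indices. We claim that there is a finite measure $\tau$ on $\bd$, independent of $j$ and $\eps$, such that
\begin{equation}\label{tau}
\tau(B_{32\delta}(y_i))\ge c\,\delta^{N-\alpha}
\end{equation}
for every index counted in $m_j$. In case (a), $B_{16\delta}(y_i)$ meets both $\spt u_+$ and $\spt u_-$, by \eqref{signs}, so \eqref{T} applies. In case (b), consider the zeros of $f$ on those components of $\bd$ near which $\phi\not\equiv0$. They form a finite set, by Lemma \ref{l:plane}. Let $\tau$ be its counting measure. The left side of \eqref{tau} is then at least $1\ge\delta^{2-\alpha}$.

For each $j$ the balls $B_{32\delta}(y_i)$ have bounded overlap. Let $E_j$ be the union of the sets $\Sigma_{32\delta}(y_i)$ with $i$ active. By \eqref{tau},
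\[
m_j\,\delta^{N-\alpha}\le C\tau(\bd),\qquad n_j\,\delta^{N-\alpha}\le C\tau(E_j).
\]
By Assertion 3 and Lemma \ref{l:ACF}(ii), each point of $\bd$ lies in at most $C(\kappa)$ of the sets $E_j$. Hence $\sum_j\tau(E_j)<\infty$, and so $\tau(E_j)\to0$.

Let $j\to\infty$ and then $\eps\to0$ in \eqref{error}. We obtain $z=0$ on $\{\chi>0\}$. Since $\Delta z=Vz$ with $V$ locally bounded, unique continuation gives $z=0$ in $\Om$.
\end{proof}

\section{\bf Approximation by moderate solutions}

\noindent\textbf{Proof of Theorem \ref{t:general}:}
Choose good measures $\mu_k,\nu_k\ge0$ such that
\[
u_{\mu_k}\uparrow[u]_+,\qquad u_{\nu_k}\uparrow[u]_- .
\]
For $g\in C(\bd;[0,1])$, the measure $g\mu_k-(1-g)\nu_k$ lies between $-\nu_k$ and $\mu_k$, so it is good. Denote the corresponding solution by $S_k(g)$. Then
\begin{equation}\label{order}
-[u]_-\le-u_{\nu_k}\le S_k(g)\le u_{\mu_k}\le[u]_+ .
\end{equation}
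By \eqref{good} and the compactness of $\CU$, the map $S_k$ is continuous into $\CU$. Define
\[
T_k(g)=\min\Big\{1,\Big(\frac12+k\,f_{S_k(g)}\Big)_+\Big\}\quad\text{on }\bd .
\]
By Lemma \ref{l:cont}, $T_k$ maps $C(\bd;[0,1])$ continuously into a compact subset of itself. By Schauder's theorem it has a fixed point $g_k$.

Put $w_k=S_k(g_k)$. These solutions are moderate and satisfy the bounds in \eqref{approx}. It remains to show that the limit $w$ of any convergent subsequence equals $u$. We verify \eqref{signs} for $z=w-u$.

By \eqref{order}, $z_-\le[u]_-+u$ and $z_+\le[u]_+-u$. So Lemma \ref{l:env} gives
\[
\spt z_-\subset\spt u_+,\qquad\spt z_+\subset\spt u_- .
\]

Let $y\in\bd$ and $f_w(y)>0$. Along the subsequence, $f_{w_k}\to f_w$ uniformly. Hence there is $r>0$ such that $g_k=1$ on $\Sigma_{2r}(y)$ for large $k$. By \eqref{good},
\[
0\le u_{\mu_k}-w_k\le\mathbb P\big[(1-g_k)(\mu_k+\nu_k)\big].
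\]
Thus the subharmonic function $u_{\mu_k}-w_k$ vanishes on $\Sigma_{2r}(y)$. By \eqref{KO} and Lemma \ref{l:domar}, it is at most $Cr^{-\alpha-1}\rho$ in $D_r(y)$, with $C$ independent of $k$. In the limit,
\[
z_-\le[u]_+-w\le Cr^{-\alpha-1}\rho\quad\text{in }D_r(y).
\]
So $y\notin\spt z_-$. If $f_w(y)<0$, the same argument applied to $w_k+u_{\nu_k}$ shows that $y\notin\spt z_+$.

Therefore \eqref{signs} holds, and $w=u$ by Proposition \ref{p:rigid}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t:main}:}
The envelopes are $\sigma$-moderate by Theorem \ref{t:known}. If $q\ge3$, then $\alpha\le1$ and (a) holds. If $N=2$ and $q\ge2$, then (b) holds. So every solution is approximable.

If $u\in\CU_F$, its envelopes vanish on $\bd\setminus F$ by Lemma \ref{l:env}. Hence the solutions $w_k$ in \eqref{approx} belong to $\CM_F$, and $\CU_F\subset\overline{\CM_F}$. The opposite inclusion holds because $\CU_F$ is closed. \qed

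\medskip
\noindent\textbf{Proof of Theorem \ref{t:generic}:}
Since $q\ge\frac{N+1}{N-1}$, the good measures are the finite measures that do not charge sets of zero Bessel capacity $C_{2/q,q'}$, and points have capacity zero \cite{MVrem}. So the good measures are nonatomic and form a vector lattice.

We make two observations. First, $[u_\mu]_\pm=u_{\mu_\pm}$. Indeed $[u_\mu]_+\le u_{\mu_+}$, so $[u_\mu]_+$ is moderate, and its boundary measure dominates both $0$ and $\mu$.

Second, let $\nu\ge0$ be good, and suppose that $|g_n|\le1$ and $g_n\to g$ weakly$^*$ in $L^\infty(\nu)$. Then $u_{g_n\nu}\to u_{g\nu}$. This follows by dominated convergence in the integral equation, since $|u_{g_n\nu}|\le u_\nu$.

Fix $x_0\in\Om$. For $\eps>0$ the set
\[
\mathcal O_\eps=\{u\in\CU_F:\ \min_\pm\,[u]_\pm(x_0)>U_F(x_0)-\eps\}
\]
is open in $\CU_F$, by Lemma \ref{l:env}. We show that it is dense. By Theorem \ref{t:main} it suffices to approximate a given $u_\mu\in\CM_F$.

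By Theorem \ref{t:known} there is a good measure $\lambda\ge0$ on $F$ with $u_\lambda(x_0)>U_F(x_0)-\eps$. Put $\nu=|\mu|+2\lambda$. As $\nu$ is nonatomic, there are functions $g_n$ with values $\pm1$ that converge weakly$^*$ to $d\mu/d\nu$. By the two observations,
\[
u_{g_n\nu}\to u_\mu,\qquad[u_{g_n\nu}]_\pm\to u_{(\nu\pm\mu)/2}\ge u_\lambda .
\]
So $u_{g_n\nu}\in\mathcal O_\eps$ for large $n$.

By Baire's theorem, $\bigcap_n\mathcal O_{1/n}$ is a dense $G_\delta$ subset of $\CU_F$. Since $[u]_\pm\le U_F$ for $u\in\CU_F$, the strong maximum principle shows that it is the set in the statement. \qed

\section{\bf Dipole layers}

\noindent\textbf{Proof of Theorem \ref{t:sharp}:}
A measure on $F$ is invariant under reflection in $\{x_1=0\}$. By uniqueness, every element of $\CM_F$, and hence of $\overline{\CM_F}$, is even in $x_1$. It is therefore enough to find a nonzero odd element of $\CU_F$.

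By Frostman's lemma there are $s>N-\alpha$, with $0\le s\le N-2$, and a probability measure $\tau$ on $F$ such that $\tau(B_r(x))\le Cr^s$ for all $x$ and $r$. (If $\alpha>N$, take $s=0$ and a Dirac mass.) Put
\[
P(x)=\int_F\frac{x_1(1-|x|^2)}{|x-y|^{N+2}}\,d\tau(y).
\]
The integrand is a multiple of the derivative of the Poisson kernel with respect to $y$ in the tangential direction $e_1$. So $P$ is harmonic in $\Om$, is odd in $x_1$, and vanishes on $\bd\setminus F$. In $\Om^+=\Om\cap\{x_1>0\}$,
\[
0<P(x)\le2\rho(x)\int_F|x-y|^{-N-1}\,d\tau(y)\le C\rho(x)^{s-N}.
\]
Put $\gamma=\eps_0(\alpha+s-N)>0$. By \eqref{h}(ii), $H(\rho,P)\le C\rho^{\gamma-2}P$ in $\Om^+$.

Let $G^+$ be the Green function of $-\Delta$ in $\Om^+$, and fix $x_0\in\Om^+$. The function $x_1(1-|x|^2)$ is positive and superharmonic in $\Om^+$. Hence $G^+(x_0,x)\le Cx_1\rho(x)$ away from $x_0$. Moreover
\[
\int_{\Om^+}x_1\rho\,H(\rho,P)\,dx\le C\int_F\int_{\Om^+}|x-y|^{\gamma-N}\,dx\,d\tau(y)<\infty .
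\]
Thus $G^+(x_0,\cdot)\,H(\rho,P)$ is integrable in $\Om^+$.

Solve \eqref{eq} in a smooth exhaustion of $\Om^+$, with boundary values $P$. These solutions decrease to a solution $v$ with $0\le v\le P$. By dominated convergence,
\[
v(x_0)+\int_{\Om^+}G^+(x_0,x)\,H(\rho,v)\,dx=P(x_0)>0 .
\]
So $v\not\equiv0$. Since $v$ vanishes on $\Om\cap\{x_1=0\}$ and $h$ is odd, the odd extension $u$ of $v$ solves \eqref{eq} in $\Om$. Finally $|u|\le|P|$, so $u\in\CU_F$. \qed

\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \textit{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{An} A. Ancona, \textit{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987), 495--536.

\bibitem{AM} A. Ancona and M. Marcus, \textit{Positive solutions of a class of semilinear equations with absorption and Schr\"odinger equations}, arXiv:1309.2810.

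\bibitem{BM} M. Bhakta and M. Marcus, \textit{Semilinear elliptic equations admitting similarity transformations}, arXiv:1307.2757.

\bibitem{CMV} X.-Y. Chen, H. Matano and L. V\'eron, \textit{Anisotropic singularities of solutions of nonlinear elliptic equations in $\R^2$}, J. Funct. Anal. 83 (1989), 50--97.

\bibitem{Do} Y. Domar, \textit{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem{Dy} E. B. Dynkin, \textit{Superdiffusions and Positive Solutions of Nonlinear Partial Differential Equations}, Amer. Math. Soc., 2004.

\bibitem{DK} E. B. Dynkin and S. E. Kuznetsov, \textit{Fine topology and fine trace on the boundary associated with a class of semilinear differential equations}, Comm. Pure Appl. Math. 51 (1998), 897--936.

\bibitem{FPZ} C. Fabre, J.-P. Puel and E. Zuazua, \textit{Approximate controllability of the semilinear heat equation}, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 31--61.

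\bibitem{FH} S. Friedland and W. K. Hayman, \textit{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976), 133--161.

\bibitem{GV} A. Gmira and L. V\'eron, \textit{Boundary singularities of solutions of some nonlinear elliptic equations}, Duke Math. J. 64 (1991), 271--324.

\bibitem{HW} P. Hartman and A. Wintner, \textit{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

\bibitem{He} L. I. Hedberg, \textit{Spectral synthesis in Sobolev spaces, and uniqueness of solutions of the Dirichlet problem}, Acta Math. 147 (1981), 237--264.

\bibitem{M} M. Marcus, \textit{Complete classification of the positive solutions of $-\Delta u+u^q=0$}, J. Anal. Math. 117 (2012), 187--220; arXiv:1009.3872.

\bibitem{M2} M. Marcus, \textit{Boundary value problems with signed measure data for semilinear Schr\"odinger equations}, arXiv:2305.10370.

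\bibitem{MVsub} M. Marcus and L. V\'eron, \textit{The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Rational Mech. Anal. 144 (1998), 201--231.

\bibitem{MVrem} M. Marcus and L. V\'eron, \textit{Removable singularities and boundary traces}, J. Math. Pures Appl. 80 (2001), 879--900.

\bibitem{MVpr} M. Marcus and L. V\'eron, \textit{The precise boundary trace of positive solutions of the equation $\Delta u=u^q$ in the supercritical case}, arXiv:math/0610102.

\bibitem{MV} M. Marcus and L. V\'eron, \textit{Nonlinear Second Order Elliptic Equations Involving Measures}, De Gruyter, 2014.

\bibitem{Ms} B. Mselati, \textit{Classification and probabilistic representation of the positive solutions of a semilinear elliptic equation}, Mem. Amer. Math. Soc. 168 (2004), no. 798.

\end{thebibliography}
\end{document}
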